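\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,mathrsfs}

\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\LL}{{\mathscr L}}
\newcommand{\good}{{\textup{good}}}
\newcommand{\To}{\longrightarrow}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Seltf}{\Sel^{\alpha}_{\mathrm{true/fake}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
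\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Explicit descent without reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G30; Secondary 11G10, 14G25}
\keywords{Descent, Selmer group, Albanese variety, algebraic torus}

\begin{abstract}
Bruin, Poonen, and Stoll proved that the descent maps obtained by
evaluating functions on $0$-cycles agree with those defined by Galois
cohomology, and deduced how the groups one computes are related to the
Selmer group of an isogeny. We give a shorter proof in the same
generality. It treats the true, fake, and augmented descent maps at once,
as maps to tori. The comparison of maps uses no reciprocity law, no
auxiliary pairing, and no generalized Jacobian.
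\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\phi\colon A\to J$ be a separable isogeny of abelian varieties over a
global field~$k$. Descent bounds $J(k)/\phi A(k)$ by means of the connecting
homomorphism $\gamma\colon J(k)\to H^1(k,A[\phi])$. When $J$ is a Jacobian,
one usually computes something else: the values of certain functions on
divisors. These are taken in $L^\times/L^{\times n}$ (true descent) or in
$L^\times/L^{\times n}k^\times$ (fake descent), for some \'etale algebra~$L$.
The method therefore rests on a theorem comparing these values
with~$\gamma$.

For true descent on curves, Schaefer \cite[Theorem~2.3]{Sch} derived such a
theorem from Weil reciprocity. Poonen and Schaefer~\cite{PSch} handled fake
descent on cyclic covers of the line by bringing in generalized Jacobians,
and Stoll and van Luijk~\cite{SvL} augmented their map so as to recover the
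Selmer group itself. Bruin, Poonen, and Stoll~\cite{BPS} extended all three
results to the Albanese variety of any smooth projective geometrically
integral variety. Their theorem underlies their rank computations in
genus~$3$, as well as recent ones in higher genus~\cite{Mis}.

The proof in~\cite{BPS} starts from a partially defined pairing $[y,D]$
between $0$-cycles in the Albanese kernel and divisors. That this pairing is
well defined is imported from \cite[\S3.2]{PSt}, where it is proved by Lang
reciprocity and the seesaw principle. The pairing is used to rewrite the Weil
pairing and to build a diagram of exact sequences for true descent. Fake
descent takes a modified pairing and a second diagram, and the augmented map
takes a third.

\subsection{Goal of this article}

We replace those constructions by one calculation,
Proposition~\ref{P:key}, and obtain a short proof of the following theorem.
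Its notation is explained in Sections \ref{S:descent}--\ref{S:direct}.

\begin{theorem}[Bruin--Poonen--Stoll]\label{T:main}
Let $X$ be a nice variety over a field~$k$, with Albanese variety~$J$. Fix a
true or fake descent setup for~$X$, with associated isogeny
$\phi\colon A\to J$.
\begin{enumerate}[\upshape (a)]
\item The explicit and cohomological descent maps agree:
$\widetilde C(z)=\alpha(\gamma([z]))$ for all $z\in\calZ^0(X)$.
\item If $k$ is a global field and Hypothesis~\ref{H:local} holds, then there
is an exact sequence
\[
0\To\ker\kappa\To\Sel^\phi(J)\stackrel{\alpha}{\To}
\Seltf(J)\cap\alpha\bigl(H^1(k,A[\phi])\bigr)\To\coker\kappa .
\]
\item The explicit group $H=U(k)/V$ embeds in $H^1(k,A[\phi])$ in such a way
that $(r(z),f(z))$ maps to $\gamma([z])$ for all $z\in\calZ^0(X^\good)$.
Under the assumptions of~\textup{(b)}, this gives
\[
\Sel^\phi(J)=\bigl\{h\in H:
h_v\in(r,f)\bigl(\calZ^0(X_{k_v}^\good)\bigr)
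\textup{ for all places $v$}\bigr\}.
\]
\end{enumerate}
\end{theorem}

In~\cite{BPS}, part~(a) is Propositions 6.4 and~6.10, part~(b) is
Theorem~10.14, and part~(c) is Proposition~A.12 together with the diagram
preceding it. The savings in our proof have three sources.
\begin{itemize}
\item Each of the three explicit groups is the cokernel on $k$-points of an
isogeny of tori. In particular, fake descent is Kummer theory on
$\G_m^\Delta/\G_m$, and needs no argument of its own.
\item We divide a $0$-cycle by~$\phi$ one point at a time, on the pullback of
$\phi$ to~$X_\kbar$. So we never have to evaluate anything on the Albanese
kernel, which is the step that called for reciprocity. The Weil pairing
enters only through its definition.
\item This covering need not have a model over~$k$. But the resulting error
is the same at every point, so it cancels on cycles of degree~$0$.
\end{itemize}
Once the maps have been compared, the statements about Selmer groups are
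formal, and our deduction of them is in substance that of~\cite{BPS}. We do
not revisit the algorithms and examples that \cite{BPS} builds on the
theorem.

\begin{remark}
Several ideas in the proof have precedents. Extracting roots of the descent
functions on a covering is the classical argument for rational points on an
elliptic curve with rational $n$-torsion \cite[Theorem~X.1.1]{Sil}. The
closest antecedent we know is the proof of \cite[Proposition~4.9]{CM}, where
Creutz and Miller lift the points of a divisor on a genus-$1$ curve to a
covering. Describing torsors by maps to tori with prescribed divisors is the
method of Colliot-Th\'el\`ene and Sansuc \cite[\S2.3]{CTS}. Fake descent
setups have been interpreted in terms of coverings by Creutz~\cite{Cre}, using
generalized Jacobians, and by Bruin and Creutz \cite[\S6]{BC}. The group~$H$
is taken from~\cite{BPS}, where it generalizes constructions of \cite{SS}
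and~\cite{SvL}.
\end{remark}

\subsection{Road map}

Sections \ref{S:notation} and~\ref{S:Weil} fix notation and recall the two
standard dualities needed to state the theorem. Section~\ref{S:descent}
contains the main calculation and proves~(a). Section~\ref{S:Selmer}
proves~(b), and Section~\ref{S:direct} proves~(c).

\section{Notation}\label{S:notation}

Let $k_s\subseteq\kbar$ be a separable and an algebraic closure of~$k$, and
put $\calG=\Gal(k_s/k)=\Aut(\kbar/k)$. Points are $\kbar$-points unless we say
otherwise. For a commutative algebraic group~$G$ over~$k$, we write
$H^i(k,G)$ for $H^i(\calG,G(k_s))$. When $k$ is global, a subscript~$v$
denotes the analogue over the completion~$k_v$, or the image of an element in
that analogue.

Throughout, $X$ is a \defi{nice} (smooth, projective, geometrically integral)
$k$-variety with Albanese variety~$J$, and $\calZ^0(X)$ is its group of
$0$-cycles of degree~$0$. A cycle $z\in\calZ^0(X)$ has a class $[z]\in J(k)$.
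Over~$\kbar$ it can be written as
\begin{equation}\label{E:cycle}
z=\sum_x m_x\,x,\qquad\text{with}\quad \sum_x m_x=0
\quad\text{and}\quad m_{\sigma x}=m_x\ \text{ for }\sigma\in\calG .
\end{equation}
If $F$ is a $k$-morphism from a neighborhood of the support of~$z$ to a
torus, put $F(z)=\prod F(x)^{m_x}$. This is the usual product of norms, and it
is a $k$-point of the torus.

We identify a finite \'etale $k$-scheme $\Delta=\Spec L$ with its $\calG$-set
of points. The torus $\G_m^\Delta$ has character group~$\Z^\Delta$ and group of
$k$-points~$L^\times$. Hilbert's theorem~90 gives $H^1(k,\G_m^\Delta)=0$. The
degree of $\chi\in\Z^\Delta$ is the sum of its coordinates.

\section{The Weil pairing}\label{S:Weil}

A point $x_0\in X(\kbar)$ gives a morphism $\iota\colon X_\kbar\to J_\kbar$,
$x\mapsto[x-x_0]$. Pullback by~$\iota$ identifies
$\widehat J(\kbar)=\Pic^0J_\kbar$ with $\Pic^0X_\kbar$. This identification is
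$\calG$-equivariant and independent of~$x_0$ \cite[VI, \S1]{Lang}.

Let $\phi\colon A\to J$ be an isogeny whose degree is invertible in~$k$. The
kernel $\widehat J[\widehat\phi]$ of its dual consists of the line bundles~$N$
on~$J_\kbar$ such that $\phi^*N$ has a nowhere vanishing section~$s$. For
$t\in A[\phi]$, the vectors $s(a)$ and $s(a+t)$ lie in the same fiber of~$N$.
Their ratio is a regular function of~$a$, hence a constant:
\begin{equation}\label{E:Weil}
e_\phi(t,N)=\frac{s(a)}{s(a+t)} .
\end{equation}
This is the \defi{Weil pairing}. It is bilinear, perfect, and
$\calG$-equivariant \cite[\S15, Theorem~1, and \S20]{Mum}. If
$\psi\colon J\to A$ satisfies $\phi\psi=n$, with $n$ invertible in~$k$, then
using the section $\psi^*s$ shows that
\begin{equation}\label{E:compatible}
e_n(t,N)=e_\phi(\psi t,N)\qquad\text{for }t\in J[n].
\end{equation}

\begin{remark}
If $N=\mathcal O(B)$ and $\divisor(h)=\phi^*B$, then \eqref{E:Weil} is the
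familiar quotient $h(a+t)/h(a)$. Some authors use its inverse; that choice
would change none of the Selmer groups below. In \cite[\S4]{BPS} the Weil
pairing is presented in its other classical form, by values of functions on
cycles; see \cite[VI, \S4, and VII, \S2]{Lang} for the two forms. Our proof has
no use for the second one.
\end{remark}

\section{Explicit descent}\label{S:descent}

\subsection{The setting}

\begin{definition}[{\cite[Definitions 6.2 and 6.7]{BPS}}]
Let $n\ge1$ be invertible in~$k$, let $\Delta=\Spec L$ be finite \'etale
over~$k$, and let $\LL$ be a line bundle on $X\times\Delta$. These data form a
\defi{true descent setup} if $\LL^{\otimes n}$ is trivial. They form a
\defi{fake descent setup} if $\Delta\neq\emptyset$ and $\LL^{\otimes n}$ is
pulled back from~$X$.
\end{definition}

Choose a divisor~$\beta$ representing~$\LL$. Then there are $D\in\Div X$ and
$f\in k(X\times\Delta)^\times$ whose fibers satisfy
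\[
\divisor(f_P)=n\beta_P-D\qquad\text{for }P\in\Delta,
\]
where we take $D=0$ in the true case. Let $X^\good\subseteq X$ be the open set
on which every $f_P$ is a unit. For $\chi\in\Z^\Delta$, put
$\beta_\chi=\sum\chi_P\beta_P$.

Define a torus~$T$, with character group~$\Lambda$, by the following table.
The last column uses Hilbert's theorem~90.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & T & \Lambda & T[n] & T(k)/T(k)^n\\ \hline
\text{true} & \G_m^\Delta & \Z^\Delta & \mu_n^\Delta
  & L^\times/L^{\times n}\\
\text{fake} & \G_m^\Delta/\G_m & \Z^\Delta_{\deg0} & \mu_n^\Delta/\mu_n
  & L^\times/L^{\times n}k^\times
\end{array}
\]
In both cases $f$ defines a $k$-morphism $X^\good\to T$, and $D$ drops out:
\begin{equation}\label{E:divf}
\divisor(\chi\circ f)=n\beta_\chi\qquad\text{for }\chi\in\Lambda .
\end{equation}
As in~\cite{BPS}, the classes $[\beta_\chi]$ for $\chi\in\Lambda$ are
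understood to lie in $\Pic^0X_\kbar$, hence in $\widehat J[n]$. (This is
automatic for curves. In general it is needed for the cohomological map to be
defined.)

\begin{example}
For a smooth plane quartic in characteristic not~$2$, let $n=2$, let $\Delta$
be the set of bitangents, and let $f_P=\ell_P/\ell$, where $\ell_P$ is an
equation of~$P$ and $\ell$ is a fixed linear form. Then $f\colon X^\good\to T$
is the map with homogeneous coordinates $(\ell_P)_{P\in\Delta}$.
\end{example}

\subsection{Cohomological definition}

Let $\phi\colon A\to J$ be the isogeny with
$\widehat J[\widehat\phi]=\{[\beta_\chi]:\chi\in\Lambda\}$, and let
$\gamma\colon J(k)\to H^1(k,A[\phi])$ be its connecting homomorphism. Let $R$
be the kernel of the surjection
$\Lambda/n\Lambda\to\widehat J[\widehat\phi]$. The Cartier dual of this
surjection is the $\calG$-equivariant injection
\[
\alpha\colon A[\phi]\To T[n],\qquad
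\chi(\alpha(t))=e_\phi(t,[\beta_\chi]),
\]
whose image is the annihilator of~$R$. We also write $\alpha$ for the induced
map on~$H^1$. The \defi{cohomological descent map} is
$\alpha\circ\gamma\colon J(k)\to H^1(k,T[n])$. By~\eqref{E:compatible}, one
gets the same map by using $n\colon J\to J$ in place of~$\phi$, as \cite{BPS}
does at first.

\subsection{Explicit definition}

The Kummer sequence of~$T$ gives an exact sequence
\begin{equation}\label{E:Kummer}
0\To T(k)/T(k)^n\To H^1(k,T[n])\To H^1(k,T),
\end{equation}
and we view the first map as an inclusion. It sends $u^n\in T(k)$, where
$u\in T(k_s)$, to the class of $\sigma\mapsto\sigma u/u$.

Given $z\in\calZ^0(X)$, we may choose $\beta$ and~$D$ to avoid~$z$, because a
line bundle on a projective scheme is trivial near any finite set of points.
The \defi{explicit descent map} $\widetilde C$ sends $z$ to the class of $f(z)$
in $T(k)/T(k)^n$. That this class is independent of the choices will come out
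of the proof.

\subsection{Comparison of the two definitions}

For part~(a) we need the next result only when $\nu$ is the $n$th power map
of~$T$ and $F=f$. The general case has the same proof and will give part~(c).

\begin{proposition}\label{P:key}
Let $\nu\colon T\to T'$ be a homomorphism of $k$-tori with
$\alpha(A[\phi])\subseteq\ker\nu\subseteq T[n]$ as group schemes. Let
$F\colon X^\good\to T'$ be a $k$-morphism such that
$\divisor(\chi'\circ F)=\beta_{\chi'\circ\nu}$ for every character $\chi'$
of~$T'$. Then for each $z\in\calZ^0(X^\good)$ there are $w\in A(k_s)$ and
$u\in T(k_s)$ such that
\[
\phi(w)=[z],\qquad \nu(u)=F(z),\qquad\text{and}\qquad
\frac{\sigma u}{u}=\alpha(\sigma w-w)\quad\text{for all }\sigma\in\calG .
\]
\end{proposition}

\begin{proof}
Choose $x_0$ and $\iota$ as in Section~\ref{S:Weil}, and let
\[
Y=\{(x,a)\in X_\kbar\times A_\kbar:\phi(a)=\iota(x)\}.
\]
The projection $\pi\colon Y\to X_\kbar$ is an \'etale torsor under~$A[\phi]$.
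It will not matter whether $Y$ is connected. Let $Y^\good$ be the preimage of
$X^\good_\kbar$.

\medskip
\noindent\emph{Step 1: Lifting $F$.}
There is a morphism $g\colon Y^\good\to T_\kbar$ such that
\begin{equation}\label{E:g}
\divisor(\chi\circ g)=\pi^*\beta_\chi
\qquad\text{and}\qquad
g(x,a+t)=\alpha(t)\,g(x,a)
\end{equation}
for all $\chi\in\Lambda$ and $t\in A[\phi]$. Indeed, it suffices to construct
the coordinate $\chi\circ g$ for each $\chi$ in a basis of~$\Lambda$. Let
$N\in\widehat J[\widehat\phi]$ correspond to $[\beta_\chi]$. Then $\iota^*N$ has
a rational section~$b$ with divisor~$\beta_\chi$, and $\phi^*N$ has a nowhere
vanishing section~$s$. For $(x,a)\in Y^\good$, the vectors $b(x)$ and $s(a)$
lie in the same fiber of~$N$, and $b(x)$ is defined and nonzero
by~\eqref{E:divf}. Put
\[
\chi(g(x,a))=b(x)/s(a).
\]
The first condition in~\eqref{E:g} is clear, and the second
is~\eqref{E:Weil}.

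The conditions \eqref{E:g} determine $g$ up to a constant factor: the quotient
of two solutions is $A[\phi]$-invariant, so its coordinates are rational
functions on~$X_\kbar$, and these have no zeros or poles. The same reasoning
applies to the quotient of $\nu\circ g$ by $F\circ\pi$, by our hypotheses on
$\nu$ and~$F$. So there is a constant $c\in T'(\kbar)$ with
\begin{equation}\label{E:root}
\nu(g(x,a))=c\,F(x).
\end{equation}

\medskip
\noindent\emph{Step 2: Conjugating $g$.}
For $\sigma\in\calG$, choose $d_\sigma\in A(\kbar)$ with
$\phi(d_\sigma)=[\sigma x_0-x_0]$. Then
\[
\tilde\sigma(x,a)=(\sigma x,\ \sigma a+d_\sigma)
\]
is a $\sigma$-semilinear automorphism of~$Y$. It lifts the action of~$\sigma$
on~$X_\kbar$, and it conjugates translation by~$t$ into translation
by~$\sigma t$. Since $\chi\mapsto\beta_\chi$ and $\alpha$ are
$\calG$-equivariant, the $\kbar$-morphism
$\sigma\circ g\circ\tilde\sigma^{-1}$ also satisfies~\eqref{E:g}. By the
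uniqueness in Step~1, there is a constant $c_\sigma\in T(\kbar)$ with
\begin{equation}\label{E:conjugate}
\sigma\bigl(g(x,a)\bigr)=c_\sigma\,g(\sigma x,\ \sigma a+d_\sigma).
\end{equation}

\medskip
\noindent\emph{Step 3: Evaluating on the cycle.}
Write $z$ as in~\eqref{E:cycle}. Lift each $x$ in its support to a point
$(x,a_x)\in Y$, and put
\[
w=\sum_x m_xa_x,\qquad u=\prod_x g(x,a_x)^{m_x}.
\]
Since $\sum m_x=0$, we have $\phi(w)=[z]$ and, by~\eqref{E:root},
$\nu(u)=F(z)$. Both values are $k$-rational, and $\phi$ and~$\nu$ have \'etale
kernels, so $w$ and~$u$ are defined over~$k_s$.

The points $(\sigma x,\sigma a_x+d_\sigma)$ and $(\sigma x,a_{\sigma x})$ lie
in the same fiber of~$\pi$. Hence \eqref{E:conjugate} and~\eqref{E:g} give
\[
\sigma\bigl(g(x,a_x)\bigr)
=c_\sigma\,\alpha(\sigma a_x+d_\sigma-a_{\sigma x})\,
g(\sigma x,a_{\sigma x}).
\]
Raise this to the power $m_x=m_{\sigma x}$ and multiply over~$x$. The
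constants $c_\sigma$ and~$d_\sigma$ cancel because $\sum m_x=0$, and what
remains is $\sigma u=\alpha(\sigma w-w)\,u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(a)}]
By~\eqref{E:divf}, Proposition~\ref{P:key} applies with $T'=T$, $\nu=n$, and
$F=f$. The cocycle $\sigma\mapsto\sigma u/u$ represents the class of~$f(z)$,
and $\sigma\mapsto\sigma w-w$ represents $\gamma([z])$. Thus
$\widetilde C(z)=\alpha(\gamma([z]))$. The right side does not involve the
choice of $(\beta,D,f)$, so $\widetilde C$ is a well-defined homomorphism, and
$\widetilde C(z)$ depends only on the image of~$z$ in $J(k)/\phi A(k)$.
\end{proof}

\section{Relations between Selmer groups}\label{S:Selmer}

In this section $k$ is a global field. We need only the local half of
\cite[Hypothesis~10.1]{BPS}.

\begin{hypothesis}\label{H:local}
For every place~$v$, the map $\calZ^0(X_{k_v})\to J(k_v)/\phi A(k_v)$ is
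surjective.
\end{hypothesis}

The two groups to be compared are
\begin{align*}
\Sel^\phi(J)&=\{\xi\in H^1(k,A[\phi]):
  \xi_v\in\im\gamma_v\text{ for all }v\},\\
\Seltf(J)&=\{\delta\in T(k)/T(k)^n:
  \delta_v\in\im\widetilde C_v\text{ for all }v\}.
\end{align*}
Let $\calK$ be the kernel of $\alpha\colon H^1(k,A[\phi])\to H^1(k,T[n])$. Put
$W_v=(\calK_v+\im\gamma_v)/\im\gamma_v$, and let
$\kappa\colon\calK\to\prod_vW_v$ be induced by restriction.

\begin{lemma}\label{L:Hasse}
The map $H^1(k,T)\to\prod_vH^1(k_v,T)$ is injective.
\end{lemma}

\begin{proof}
In the true case $H^1(k,T)=0$. In the fake case, the sequence
$1\to\G_m\to\G_m^\Delta\to T\to1$ embeds $H^1(k,T)$ in $\Br k$, compatibly with
restriction. The map $\Br k\to\prod_v\Br k_v$ is injective by the
Albert--Brauer--Hasse--Noether theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(b)}]
Part~(a) over~$k_v$ and Hypothesis~\ref{H:local} give
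$\im\widetilde C_v=\alpha_v(\im\gamma_v)$. By \eqref{E:Kummer} and
Lemma~\ref{L:Hasse}, a class in $H^1(k,T[n])$ that restricts into every
$\im\widetilde C_v$ lies in $T(k)/T(k)^n$. Therefore the preimage of
$\Seltf(J)$ under~$\alpha$ is
\[
S=\{\xi\in H^1(k,A[\phi]):\xi_v\in\calK_v+\im\gamma_v\text{ for all }v\},
\]
and $\alpha$ identifies $S/\calK$ with $\Seltf(J)\cap\alpha(H^1(k,A[\phi]))$.
Restriction defines a map $\rho\colon S\to\prod_vW_v$ with
$\ker\rho=\Sel^\phi(J)$ and $\rho|_\calK=\kappa$. So the sequence in~(b) is the
evidently exact sequence
\[
0\To\calK\cap\ker\rho\To\ker\rho\To S/\calK
\stackrel{\rho}{\To}\Bigl(\prod_vW_v\Bigr)\Big/\rho(\calK).\qedhere
\]
\end{proof}

\section{Describing the $\phi$-Selmer group itself}\label{S:direct}

\subsection{The augmented descent map}

Let $k$ again be arbitrary. Choose a finite \'etale $\Delta'=\Spec L'$ and a
$\calG$-equivariant family $(\tau_Q)_{Q\in\Delta'}$ in~$\Z^\Delta$ whose
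reductions generate $R\subseteq\Lambda/n\Lambda\subseteq(\Z/n\Z)^\Delta$. This
is the correspondence~$\tau$ of \cite[Appendix~A]{BPS}. Let
$\tau_*\colon\G_m^\Delta\to\G_m^{\Delta'}$ have coordinates~$\tau_Q$. Put
$\theta_Q=0$ in the true case, and $\theta_Q=(\deg\tau_Q)/n\in\Z$ in the fake
case.

The divisor $\beta_{\tau_Q}-\theta_QD$ is linearly equivalent to~$\beta_\chi$,
where $\chi=\tau_Q-n\theta_QP\in\Lambda$ for any $P\in\Delta$. Since $\chi$
reduces to an element of~$R$, this divisor is principal over~$\kbar$, and hence
over~$k(Q)$. So there is $r\in k(X\times\Delta')^\times$ with
\[
\divisor(r_Q)=\beta_{\tau_Q}-\theta_QD .
\]
Each $r_Q$ is a unit on~$X^\good$, because
$n\divisor(r_Q)=\divisor(\tau_Q\circ f)$.

Let $U$ be the image of
$(\tau_*,n)\colon\G_m^\Delta\to\G_m^{\Delta'}\times\G_m^\Delta$. Let
$\Gamma\subseteq U$ be the image of the kernel of $\G_m^\Delta\to T$. Thus
$\Gamma$ is trivial in the true case, and
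\[
\Gamma=\bigl\{\bigl((c^{\theta_Q})_Q,\,c\bigr):c\in\G_m\bigr\}\simeq\G_m
\]
in the fake case. Finally, put
\[
V=\{(\tau_*(\ell),\ell^n):\ell\in L^\times\}\cdot\Gamma(k)
\qquad\text{and}\qquad H=U(k)/V .
\]

\subsection{Comparison with the connecting homomorphism}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(c)}]
Let $T'=(\G_m^{\Delta'}\times\G_m^\Delta)/\Gamma$. The map $(\tau_*,n)$ induces
$\nu\colon T\to T'$, with image $U/\Gamma$. Following $\nu$ by the projection
$T'\to T$ gives the $n$th power map, so $\ker\nu\subseteq T[n]$. For
$\zeta\in\mu_n^\Delta$, the pair $(\tau_*(\zeta),1)$ lies in~$\Gamma$ exactly
when $\tau_*(\zeta)=1$, that is, when $\zeta$ annihilates~$R$. Hence
\[
0\To A[\phi]\stackrel{\alpha}{\To}T\stackrel{\nu}{\To}U/\Gamma\To0
\]
is exact. By Hilbert's theorem~90, $(U/\Gamma)(k)=U(k)/\Gamma(k)$ and
$L^\times$ surjects onto~$T(k)$. So cohomology gives an exact sequence
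\begin{equation}\label{E:H}
0\To H\To H^1(k,A[\phi])\To H^1(k,T).
\end{equation}

Let $F=(r,f)\colon X^\good\to T'$. A character of~$T'$ is a pair
$\chi'=(\lambda,\chi)\in\Z^{\Delta'}\times\Z^\Delta$ that is trivial
on~$\Gamma$. We have $\chi'\circ\nu=\sum_Q\lambda_Q\tau_Q+n\chi$, so
\[
\divisor(\chi'\circ F)=\beta_{\chi'\circ\nu}
-\Bigl(\sum_Q\lambda_Q\theta_Q+\deg\chi\Bigr)D .
\]
The last term vanishes: in the true case $D=0$, and in the fake case its
coefficient is the exponent of~$\chi'$ on $\Gamma\simeq\G_m$. Thus
Proposition~\ref{P:key} applies. The equation $\nu(u)=F(z)$ shows that
$(r(z),f(z))\in U(k)$. The equation $\sigma u/u=\alpha(\sigma w-w)$ shows that
the class of this pair maps to $\gamma([z])$ in~\eqref{E:H}.

Now let $k$ be global, and assume Hypothesis~\ref{H:local}. By Chow's moving
lemma~\cite{Rob}, every $0$-cycle on a smooth projective variety is rationally
equivalent to one supported in a given dense open set. So $\calZ^0(X_{k_v}^\good)$
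surjects onto $J(k_v)/\phi A(k_v)$, and the previous paragraph, applied
over~$k_v$, gives
\[
\im\gamma_v=(r,f)\bigl(\calZ^0(X_{k_v}^\good)\bigr)\subseteq H_v .
\]
By \eqref{E:H} and Lemma~\ref{L:Hasse}, a class in $H^1(k,A[\phi])$ that
restricts into every~$H_v$ lies in~$H$. Thus $\Sel^\phi(J)\subseteq H$, and the
local conditions defining it are those stated in~(c).
\end{proof}

\end{document}
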